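# Exact Fluid Model Checking Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluid model checking replaces a few agents of a large population by time-inhomogeneous Markov chains and checks CSL formulae on these chains. Bortolussi and Hillston showed that this is possible for almost all probability thresholds, and conjectured that the exact problem is undecidable. We prove the conjecture for a fixed two-state chain with an analytic rate. Our main theorem shows that undecidability persists when the rates have a finite algebraic description, provided that formulae may bound accumulated rewards. It holds for one fixed population model, whose rates are built from rational numbers by addition, multiplication and maximum. The time horizon is fixed, the formulae are not nested, and the rewards are ordinary integer state rewards. The proofs use no number-theoretic conjecture.

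**Keywords:** stochastic model checking; fluid approximation; time-inhomogeneous Markov chains; Markov reward models; Hilbert's tenth problem

## 1 Introduction

Fluid approximation has become a standard way of verifying systems with too many components for their state space to be built. As the population grows, the fractions of agents in the various local states follow a differential equation. A single agent remains random, and behaves like a small time-inhomogeneous continuous-time Markov chain (ICTMC) driven by the solution of that equation. Bortolussi and Hillston [1] turned this fact into a model checking method for time-bounded Continuous Stochastic Logic (CSL).

Their algorithm terminates on *robust* formulae, a class which excludes exact ties between a probability and a threshold. For time-homogeneous chains no such restriction is needed, because a transcendence theorem detects the ties [3]. It is conjectured in [1] that for ICTMCs the restriction cannot be removed. The same paper names rewards over a finite horizon as a natural next extension.

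The usual proofs of undecidability for continuous systems let a trajectory simulate a machine for as long as the machine runs. That approach is not available here. The horizon is finite and the rates are Lipschitz, so the whole evolution can be computed to any precision. An unbounded search has to be hidden in the question whether one computable number equals a given rational.

We prove two results of this kind.

- **Analytic rates (Theorem 4.1).** Time-bounded CSL is undecidable for a fixed two-state ICTMC whose rate is analytic and interval computable. This is the conjecture as it was posed. The proof is short, because this class of rates is wide enough to store the halting problem.
- **Rational models (Theorem 6.2).** There is a fixed population model, given by finitely many rational numbers and the operations $+$, $\times$, $\max$, for which time-bounded reachability with reward bounds is undecidable. Here the model contains no machine. The query describes a Diophantine equation, and its probability exceeds the threshold by a positively weighted count of the solutions.

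The second result is the substantial one. We do not settle the case of rational models *without* reward bounds; Section 7 returns to it.

Section 2 reviews earlier work and Section 3 fixes the setting. Section 4 treats analytic rates. Section 5 constructs the fixed model, and Section 6 gives the reduction. Proofs are collected in Appendix A.

## 2 Related work

CSL is decidable for time-homogeneous chains with rational rates [3]. Reward bounds were added to the logic by Baier et al. [4], and several simultaneous linear bounds on occupation times were studied by Chen et al. [5]. For fluid limits, Bortolussi and Hillston gave algorithms for expected rewards in [2]. We are concerned with the probability that rewards stay within bounds.

Several time-bounded problems with constant coefficients are decidable under Schanuel's conjecture. They include the bounded continuous Skolem problem [6] and time-bounded reachability for continuous-time Markov decision processes [7]. Theorem 6.2 shows that no hypothesis of this kind can give an algorithm for reward-bounded fluid model checking.

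Undecidability in analysis goes back to Richardson [8], and for algebraic differential equations to Denef and Lipshitz [9]. Polynomial differential equations simulate Turing machines when time is unbounded [10].

The closest earlier technique is that of Shevchenko, Liu and Liu [11], in their work on global stability. They reduce the halting problem to the non-vanishing of a Fourier coefficient on a torus, and they generate theta functions by polynomial differential equations. We also use theta functions and Fourier orthogonality, and claim no novelty for these ideas.

Our difficulty is that a Markov reward model offers only functions of one time variable and linear relations between times. With a one-variable theta function, this leads directly only to systems of diagonal quadratic equations. Their undecidability is the subject of Büchi's problem, for which Vojta gave a conditional solution [12] and Xiao has announced an unconditional one [13]. We use neither. The new ingredient is an agent with a feedback loop (Section 5.2), which supplies the missing nonlinear relation.

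## 3 Preliminaries

Throughout, $e(t)=\exp(2\pi i t)$ and $\mathbb U=\{1,i,-1,-i\}$.

### 3.1 Modelling language

A population model consists of a finite set $S$ of local states, an initial occupancy vector $\mathbf x_0$, and Lipschitz functions $q_{ss'}\ge 0$ on the simplex of occupancy vectors. In a population of size $N$ with counts $\mathbf X$, each agent in state $s$ moves to $s'$ at rate $q_{ss'}(\mathbf X/N)$. In the terminology of [1], every transition has one update rule and is single-agent compatible.

**Definition 3.1.** A *max-polynomial* is a function built from variables and rational constants by $+$, $\times$ and $\max$. A population model is *rational* if $\mathbf x_0$ is rational and every $q_{ss'}$ is a max-polynomial.

Minima and absolute values are max-polynomials too.

### 3.2 Fluid limit and fast simulation

Let $Q(\mathbf x)$ be the generator with off-diagonal entries $q_{ss'}(\mathbf x)$. The fluid limit solves $\mathbf x'=\mathbf xQ(\mathbf x)$ with $\mathbf x(0)=\mathbf x_0$. Let $z_k$ consist of $k$ independent ICTMCs with generator $Q(\mathbf x(t))$. By the fast simulation theorem [1, 14], $k$ tagged agents can be coupled with $z_k$ so that the two processes agree on $[0,T]$ with probability tending to one as $N\to\infty$. Fluid model checking evaluates formulae on $z_k$.

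It is convenient to design the differential equation and the tagged agents separately.

**Definition 3.2.** An *environment* is a system $\mathbf y'=g(\mathbf y)$, with $g$ max-polynomial and $\mathbf y(0)$ rational, whose solution exists on $[0,T]$. An *observer* is a finite ICTMC with a specified initial state, whose rates have the form $r(\mathbf y(t))\ge0$ with $r$ locally Lipschitz. It is *rational* if each $r$ is a max-polynomial.

**Lemma 3.3.** *Given an environment and finitely many observers, there is a population model in which each observer is, on $[0,T]$, the limit process of the agents of one class. If the observers are rational, so is the model.*

The proof represents a signed quantity as the difference of two populations, a device familiar from chemical computation [15].

### 3.3 Continuous Stochastic Logic with reward bounds

Only two forms of formula are needed, both evaluated at time $0$. The first is the CSL formula
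$$P_{>p}\big(\mathit{true}\ \mathbf U^{[0,T]}\ \mathit{goal}\big),$$
which says that a goal state is reached by time $T$ with probability greater than $p$.

For the second, a *reward structure* is a map $\rho:S^k\to\mathbb N$. Given reward structures $\rho_1,\dots,\rho_m$ and bounds $b_1,\dots,b_m\in\mathbb N$, the formula
$$P_{>p}\big(\mathbf F^{[T,T]}_{\rho\le b}\ \mathit{goal}\big)\tag{1}$$
holds if
$$\mathbb P\Big\{z_k(T)\in \mathit{goal}\ \text{ and }\int_0^T\rho_j(z_k(t))\,dt\le b_j\text{ for all }j\Big\}>p .$$
Rewards depend only on the local states of the tagged agents. By fast simulation, this probability is the limit of the corresponding probabilities in finite populations.

## 4 Analytic rates

The algorithm of [1] accepts rates that are piecewise analytic and *interval computable*, meaning that their values can be enclosed to any precision. In this class a single rate function suffices for undecidability.

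**Theorem 4.1.** *There is an interval computable function $q$, positive on $[0,1]$ and analytic on a neighbourhood of it, with the following property. Consider the two-state ICTMC that moves from its initial state to an absorbing goal state at rate $q(t)$. It is undecidable, given rationals $T\in(0,1]$ and $p$, whether*
$$P_{>p}(\mathit{true}\ \mathbf U^{[0,T]}\ \mathit{goal})$$
*holds. This chain is the limit process of an agent in a fixed population model.*

The idea is to perturb the probability of reaching the goal by time $1/m$ if, and only if, the $m$-th machine halts.

**Remark 4.2.** The function $q$ is manufactured from an enumeration of halting machines. Theorem 4.1 therefore says nothing about rates written in a modelling language. The rest of the paper concerns such rates.

## 5 Arithmetic with tagged agents

We now construct the fixed model, with horizon $T=12$. The plan is to let the unknowns of a Diophantine system be Fourier indices, dual to accumulated rewards. Agents called *testers* determine the set over which each unknown ranges. Agents called *walkers* impose relations between the unknowns. Complex weights are carried by labels in $\mathbb U$.

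**Example.** Our running example is the relation $y=x^2$ between positive integers. A tester will restrict $y$ to perfect squares. One walker will then exclude $\sqrt y<x$, and another will exclude $\sqrt y>x$.

### 5.1 The environment

Each unknown has one of three *kinds*, with ranges
$$\mathcal A_{\rm any}=\{1,2,3,\dots\},\qquad \mathcal A_{\rm sq}=\{1,4,9,\dots\},\qquad \mathcal A_{\rm one}=\{1\}.$$
Let $\vartheta_3(\mathsf q)=\sum_{n\in\mathbb Z}\mathsf q^{n^2}$, and put
$$W_{\rm any}(t)=\frac{\exp(e(t))-1}{\exp(1)},\qquad W_{\rm sq}(t)=\frac{\vartheta_3\big(\exp(-\pi)\,e(t)\big)-1}{\vartheta_3(\exp(-\pi))},\qquad W_{\rm one}(t)=e(t).$$
For each kind $a$ we have
$$W_a(t)=\sum_{n\in\mathcal A_a}w_{a,n}\,e(nt),\qquad w_{a,n}>0,\qquad \sum_n w_{a,n}<\infty .\tag{2}$$
In particular, $W_a$ has period $1$ and mean zero. Set $\nu=1200$ and $V_a(t)=W_a(\nu t)$.

We also need a tent, a trapezoid and a hazard rate:
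$$h(t)=\max(0,1-|t-9|),\qquad \chi(t)=\max\big(0,\min(1,t-8,11-t)\big),\qquad H(t)=\frac{\chi(t)}{4-\int_0^t\chi}.$$
Since $\int\chi=2$, a transition with hazard $H$ fires with density $\chi/4$, and so with total probability $1/2$.

**Lemma 5.1.** *There is an environment on $[0,12]$ in which the following functions are max-polynomials of $\mathbf y(t)$:*

1. *$h$, $\chi$ and $H$, for all $t\in[0,12]$;*
2. *the constant $\pi$, and the real and imaginary parts of $e(4t)$ and of each $V_a'(t)$, for $t\in[8,12]$.*

The first eight time units are spent computing the transcendental constants needed to start the theta function exactly.

### 5.2 Walkers

For integers $j$ and $\kappa$, let
$$\mu_j(\kappa)=\frac{16\,(j^2-\kappa)}{(4j-1)(4j-2)(4j-3-4\kappa)} .$$
No factor of the denominator is divisible by $4$, so the denominator never vanishes. For integers $\alpha,\beta,\kappa$, define
$$G(\alpha,\beta,\kappa)=\begin{cases}\prod_{j=\alpha}^{\beta-1}\mu_j(\kappa)&\text{if }\alpha\le\beta,\\[2pt] 0&\text{otherwise,}\end{cases}$$
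where the empty product is $1$. Thus $G$ is real, and
$$G(\alpha,\beta,\kappa)\ne0\iff \alpha\le\beta\ \text{ and }\ j^2\ne\kappa\ \text{ for all }\alpha\le j<\beta.\tag{3}$$
The right-hand side contains a bounded universal quantifier. The key step of the paper is that one finite chain computes $G$ for all arguments at once, as a Fourier transform of its occupation times.

**Lemma 5.2.** *There are a constant $c_0>0$ and a rational observer, the walker, with states $(s,\zeta)\in\{0,\dots,4\}\times\mathbb U$, such that for all integers $\alpha,\beta,\kappa$,*
$$\mathbb E\Big[\zeta(12)\,\mathbf 1\{s(12)=4\}\;e\big(4\alpha T_0+4\kappa T_3+4\beta T_4\big)\Big]=c_0\,G(\alpha,\beta,\kappa).$$
*Here $T_\ell$ is the time spent in $[0,12]$ with $s=\ell$.*

Informally, state $0$ emits a signal of frequency $4\alpha$. States $1,2,3$ form a loop, which multiplies a signal of frequency $4j$ by $\mu_j(\kappa)$ and raises its frequency to $4(j+1)$. State $4$ listens at frequency $4\beta$. The signal is lost if it has to pass an index with $j^2=\kappa$. All transients have frequencies not divisible by $4$, so state $4$ does not register them.

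**Example.** Consider $G(0,x,y)\,G(x+1,2y,y)$ with $x=2$. For $y=1$ the first factor vanishes, because $\mu_1(1)=0$. For $y=9$ the second vanishes, because $\mu_3(9)=0$. For $y=4$ neither vanishes; the first equals $256/285$. The value $y=5$ also passes both walkers, which is why $y$ must be restricted to squares.

### 5.3 Testers

A tester evaluates $W_a$ at a random argument. It does so through a comparison whose probability of success does not depend on the argument. This is what makes the final threshold rational.

**Lemma 5.3.** *There is a constant $M>0$ and, for each kind $a$, a rational observer with an initial waiting state and absorbing states $(\varepsilon,\xi)\in\{+1,-1\}\times\mathbb U$, with the following properties. If it jumps, it does so at a time $\tau\in[8,11]$. For $L\in[9,10]$, let $\mathrm{Pass}(L)$ be the event that it jumps and $\varepsilon(\tau-L)\le0$. Then*
$$\mathbb P(\mathrm{Pass}(L))=\frac14,\qquad \mathbb E\big[\xi\,\mathbf 1_{\mathrm{Pass}(L)}\big]=\frac{W_a(\nu L)}{4M}.$$

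We call $\varepsilon$ the *direction* of the tester. The last observer is a *die*, which leaves its waiting state with hazard $H$ and shows heads or tails with equal probability.

**Definition 5.4.** The model $\mathcal M$ is the rational population model given by Lemma 3.3 for the environment of Lemma 5.1 and five observers: the walker, the three testers and the die.

Along the fluid trajectory, all rates of $\mathcal M$ are analytic on each closed interval between consecutive integers. The model therefore meets the regularity hypotheses of [1].

## 6 Model checking with reward bounds

We use the theorem of Davis, Putnam, Robinson and Matiyasevich [16]: it is undecidable whether a polynomial with integer coefficients has a zero in positive integers. The next lemma converts such a polynomial into walkers and testers. By a *triple* we mean three linear forms $(\alpha,\beta,\kappa)$ in unknowns $n_1,\dots,n_r$.

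**Lemma 6.1.** *From an integer polynomial $D$ one can compute kinds $a_1,\dots,a_r$ and a finite list $\Gamma$ of triples such that:*

1. *all coefficients of the forms lie in $\{0,1,2\}$, and each unknown occurs in at most $12$ entries of $\Gamma$;*
2. *the series*
$$I=\sum_{\mathbf n\in\mathcal A_{a_1}\times\dots\times\mathcal A_{a_r}}\ \prod_{j=1}^r w_{a_j,n_j}\prod_{(\alpha,\beta,\kappa)\in\Gamma}G\big(\alpha(\mathbf n),\beta(\mathbf n),\kappa(\mathbf n)\big)\tag{4}$$
*has non-negative terms, and $I>0$ if and only if $D$ has a zero in positive integers.*

The query tags one walker for each entry of $\Gamma$, one tester for each unknown, and one die. The walkers accumulate a reward $R_j$ for the $j$-th unknown, and the $j$-th tester evaluates $W_{a_j}$ at $R_j$. Expanding these functions in Fourier series gives (4).

**Theorem 6.2.** *For the fixed rational model $\mathcal M$, it is undecidable whether a given formula of the form (1), with $T=12$, holds for $z_k$ from given initial states. More precisely, from an integer polynomial $D$ one can compute such a query whose probability is*
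$$4^{-r-1}\Big(1+c_0^{|\Gamma|}M^{-r}\,I\Big).$$
*This exceeds $p=4^{-r-1}$ if $D$ has a zero in positive integers, and equals $p$ otherwise.*

**Corollary 6.3.**

1. *If the rational model is part of the input, formulae of the form (1) are undecidable already for a single tagged agent.*
2. *For the model $\mathcal M$, it is undecidable whether a query is robust, that is, whether its truth value is unchanged by all sufficiently small changes of $p$.*

**Remark 6.4.** These results do not affect numerical approximation, or the termination of the algorithm of [1] on robust formulae. They show that a restriction on the thresholds is unavoidable, and that one cannot always tell whether a given threshold satisfies it.

## 7 Conclusions

We have proved the undecidability conjecture of [1] in the class of rates for which it was stated. We have also shown that, once reward bounds are allowed, undecidability does not depend on the generality of that class. It occurs in a single model with rational data, over a fixed horizon, for formulae with one probability operator.

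Two questions remain open. The first is whether CSL without rewards is decidable for rational models. This leads to the exact zero test for the value at time $1$ of a solution of a polynomial differential equation, for which we know neither an algorithm nor a proof of undecidability. The second is how many reward bounds are needed. Our reduction uses two for each unknown, and does not cover a single bound.

## References

[1] L. Bortolussi, J. Hillston. Fluid model checking. arXiv:1203.0920, 2012.

[2] L. Bortolussi, J. Hillston. Efficient checking of individual rewards properties in Markov population models. QAPL 2015; arXiv:1509.08561.

[3] A. Aziz, K. Sanwal, V. Singhal, R. Brayton. Model-checking continuous-time Markov chains. *ACM Trans. Comput. Log.* 1, 2000.

[4] C. Baier, B. Haverkort, H. Hermanns, J.-P. Katoen. On the logical characterisation of performability properties. ICALP 2000.

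[5] T. Chen, M. Diciolla, M. Kwiatkowska, A. Mereacre. Verification of linear duration properties over continuous-time Markov chains. *ACM Trans. Comput. Log.* 14, 2013.

[6] V. Chonev, J. Ouaknine, J. Worrell. On the Skolem problem for continuous linear dynamical systems. ICALP 2016.

[7] R. Majumdar, M. Salamati, S. Soudjani. On decidability of time-bounded reachability in CTMDPs. arXiv:2006.05498, 2020.

[8] D. Richardson. Some undecidable problems involving elementary functions of a real variable. *J. Symbolic Logic* 33, 1968.

[9] J. Denef, L. Lipshitz. Decision problems for differential equations. *J. Symbolic Logic* 54, 1989.

[10] D. Graça, M. Campagnolo, J. Buescu. Computability with polynomial differential equations. *Adv. Appl. Math.* 40, 2008.

[11] I. O. Shevchenko, J. Liu, X. Liu. Global asymptotic stability of homogeneous polynomial vector fields is undecidable. arXiv:2610.12434, 2026.

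[12] P. Vojta. Diagonal quadratic forms and Hilbert's tenth problem. *Contemp. Math.* 270, 2000.

[13] S. Y. Xiao. Hilbert's tenth problem for systems of diagonal quadratic forms, and Büchi's problem. arXiv:2412.16740, 2024.

[14] R. Darling, J. Norris. Differential equation approximations for Markov chains. *Probab. Surv.* 5, 2008.

[15] F. Fages, G. Le Guludec, O. Bournez, A. Pouly. Strong Turing completeness of continuous chemical reaction networks and compilation of mixed analog-digital programs. CMSB 2017.

[16] Y. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.

[17] W. Zudilin. Thetanulls and differential equations. *Sb. Math.* 191, 2000.

[18] J. M. Borwein, P. B. Borwein. *Pi and the AGM*. Wiley, 1987.

## Appendix A Proofs

### A.1 Environments and analytic rates

**Proof of Lemma 3.3.** Create one class for each observer, and one class with states $\ell^+,\ell^-$ for each coordinate $y_\ell$. Give all classes the same mass $m$. Choose positive rationals $B,C$ such that, on $[0,T]$ and for all $\ell$,
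$$|y_\ell|\le B/2,\qquad |g_\ell(\mathbf y)|\le CmB/2 .$$
Put $Y_\ell(\mathbf x)=B(x_{\ell^+}-x_{\ell^-})/m$, and use the rates
$$q_{\ell^-\ell^+}=\max\Big(0,\ Cx_{\ell^+}+\frac{g_\ell(Y)}{2B}\Big),\qquad q_{\ell^+\ell^-}=\max\Big(0,\ Cx_{\ell^-}-\frac{g_\ell(Y)}{2B}\Big).$$

Consider the curve $x_{\ell^\pm}(t)=\frac m2\big(1\pm y_\ell(t)/B\big)$, and use its rational value at time $0$ as the initial condition. Along this curve $x_{\ell^\pm}\ge m/4$, so the second argument of each maximum is non-negative. The net flow into $\ell^+$ is therefore
$$x_{\ell^-}q_{\ell^-\ell^+}-x_{\ell^+}q_{\ell^+\ell^-}=\frac{m\,g_\ell(\mathbf y)}{2B}=x_{\ell^+}' .$$
By uniqueness the curve is the fluid solution, and $Y(\mathbf x(t))=\mathbf y(t)$.

Start each observer class in its initial state, and replace each of its rates $r$ by $\max(0,r(Y(\mathbf x)))$. These classes do not influence the others, and their agents have the required limits. ∎

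**Proof of Theorem 4.1.** Let $\mathcal K$ be an undecidable, recursively enumerable set of positive integers. Let $m_1,m_2,\dots$ be a computable enumeration of $\mathcal K$ in which every element appears infinitely often. Define
$$f_s(t)=100^{-s}\,t\prod_{\substack{1\le m\le s\\ m\ne m_s}}\Big(t-\frac1m\Big)^2,\qquad F(t)=\frac t2+\sum_{s\ge1}f_s(t).$$

On the complex disc $|t|\le2$ we have $|f_s|\le2(9/100)^s$. The series thus converges at a known rate, and its sum has modulus below $1/5$. By Cauchy's estimate, the derivative of the sum has modulus at most $1/5$ for $|t|\le1$. Hence $F(0)=0$, and on $[0,1]$ we have $F'\ge3/10$ and $F\le7/10$.

The function $q=F'/(1-F)$ has the stated regularity. The chain with rate $q$ reaches its goal by time $T$ with probability $F(T)$.

Given $m$, compute the rational number
$$p_m=\frac1{2m}+\sum_{s<m}f_s(1/m).$$
For $s\ge m$, the value $f_s(1/m)$ is positive if $m_s=m$, and zero otherwise. So $F(1/m)>p_m$ if and only if $m\in\mathcal K$.

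For the last assertion, apply Lemma 3.3 to the environment $y'=1$, $y(0)=0$, with observer rate $q(\min(1,\max(0,y)))$. ∎

### A.2 Arithmetic with tagged agents

We use the following classical identities of Jacobi, Halphen and Ramanujan; see [17, 18]. For $|\mathsf q|<1$, let $\vartheta=\vartheta_3(\mathsf q)$ and
$$A=\vartheta_2(\mathsf q)^4,\qquad B=\vartheta_4(\mathsf q)^4,\qquad E=1-24\sum_{n\ge1}\frac{n\mathsf q^{2n}}{1-\mathsf q^{2n}} .$$
These functions are holomorphic in the unit disc. With $\partial=\mathsf q\,d/d\mathsf q$, they satisfy
$$\begin{aligned}
\partial A&=\tfrac13A(E+A+2B), & \partial B&=\tfrac13B(E-2A-B),\\
\partial E&=\tfrac16(E^2-A^2-AB-B^2), & \partial\vartheta&=\tfrac1{12}\vartheta\,(E+A-B).
\end{aligned}\tag{5}$$
At $\mathsf q=\exp(-\pi)$,
$$E=\frac3\pi,\qquad A=B=\frac{2K^2}{\pi^2},\qquad\text{where } K=2\int_0^1\frac{d\sigma}{\sqrt{1+\sigma^4}}\tag{6}$$
is the complete elliptic integral of modulus $1/\sqrt2$.

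**Proof of Lemma 5.1.** Complex coordinates stand for pairs of real ones. Include a clock $c'=1$, $c(0)=0$, so that $h$ and $\chi$ are max-polynomials of $c$. Include $\eta'=\chi\eta^2/4$ with $\eta(0)=1$. Then $1/\eta=1-\frac14\int_0^t\chi$, so $H=\chi\eta/4$. This proves item 1.

For item 2, define
$$\gamma_\ell=\max(0,1-|c-2\ell-1|)\quad(\ell=0,1,2),\qquad \lambda=\max\big(0,\min(1,(c-6)/2)\big).$$
Multiplying a vector field by $\gamma_\ell$ runs it for exactly one unit of its own time during $[2\ell,2\ell+2]$, and freezes it otherwise. Multiplying it by $\lambda$ starts it at time $6$ and runs it for $t-7$ units by any time $t\ge8$.

*Phase 0.* With factor $\gamma_0$, run
$$\sigma'=1,\qquad f_1'=-2\sigma f_1^2,\qquad f_2'=-2\sigma^3f_2^3,\qquad P'=4f_1,\qquad \Omega'=2f_2$$
from $(0,1,1,0,0)$. Then $f_1=(1+\sigma^2)^{-1}$ and $f_2=(1+\sigma^4)^{-1/2}$. From time $2$ on, $P=\pi$ and $\Omega=K$.

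*Phase 1.* With factor $\gamma_1$, run $J'=(1-P)J^2$ from $J=1$. The quantity $1/J$ grows linearly in the system's own time, from $1$ to $\pi$. From time $4$ on, $J=1/\pi$.

*Phase 2.* Start $A,B,E$ at $0$. Give their derivatives the terms $2\gamma_2\Omega^2J^2$, $2\gamma_2\Omega^2J^2$ and $3\gamma_2J$ respectively. At time $6$ they have the values (6).

*Phase 3.* Start $\vartheta,Z,Z_1,Z_2$ at $1$. Add to the derivatives of $A,B,E,\vartheta$ the right-hand sides of (5), multiplied by $2i\nu P\lambda$. Also set
$$Z'=8iP\lambda Z,\qquad Z_1'=2i\nu P\lambda Z_1,\qquad Z_2'=2i\nu P\lambda Z_1Z_2 .$$
The last equation of (5) is linear in $\vartheta$, so starting at $1$ only rescales this coordinate. For $t\ge8$, periodicity gives
$$Z=e(4t),\qquad Z_1=e(\nu t),\qquad Z_2=\exp(e(\nu t)-1),\qquad \vartheta=\frac{\vartheta_3\big(\exp(-\pi)e(\nu t)\big)}{\vartheta_3(\exp(-\pi))}.$$
Thus $V_{\rm one}',V_{\rm any}',V_{\rm sq}'$ are the derivatives of $Z_1,Z_2,\vartheta$. The equations express these derivatives as polynomials in the coordinates, since $\lambda=1$ for $t\ge8$. All the solutions described exist on $[0,12]$. ∎

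In the next two proofs we use the identities
$$\sum_{\xi\in\mathbb U}\Big(\frac\Lambda4+\frac{\operatorname{Re}(\omega\bar\xi)}2\Big)=\Lambda,\qquad \sum_{\xi\in\mathbb U}\xi\Big(\frac\Lambda4+\frac{\operatorname{Re}(\omega\bar\xi)}2\Big)=\omega .\tag{7}$$
The expression in parentheses is non-negative when $\Lambda\ge2|\omega|$.

**Proof of Lemma 5.2.**

*Step 1: a linear system.* Write $\mathsf D=\frac1{2\pi i}\frac d{dt}$. For $t\in[8,12]$, consider
$$\begin{aligned}
\mathsf Du_0&=4\alpha u_0,\\
\mathsf Du_1&=u_1+g,\\
\mathsf Du_2&=2u_2+u_1,\\
\mathsf Du_3&=(3+4\kappa)u_3+g-u_1+8u_2,\\
u_4'&=2\pi i\cdot4\beta\,u_4+h(t)\,g,
\end{aligned}\qquad\text{where } g=u_0+e(4t)(u_3+4u_2).\tag{8}$$
For the row vector $u=(u_0,\dots,u_4)$ this reads
$$u'=u\big(\mathsf A(t)+2\pi i\,\Delta\big),\qquad \Delta=\operatorname{diag}(4\alpha,0,0,4\kappa,4\beta).\tag{9}$$
The entries of $\mathsf A$ are polynomials over $\mathbb Q(i)$ in $\pi$, $e(4t)$ and $h$. They do not involve $\alpha,\beta,\kappa$.

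Define $\mathsf A$ on all of $[0,12]$ by substituting the coordinates $P$ and $Z$ for $\pi$ and $e(4t)$. Start (9) from $u(0)=(1,0,0,0,0)$. Column $0$ of $\mathsf A$ is zero and column $4$ has the factor $h$. Hence $u_0(t)=e(4\alpha t)$ throughout, and $u_4(8)=0$. The values of $u_1,u_2,u_3$ at time $8$ will be irrelevant. Since $\beta$ is an integer,
$$u_4(12)=\int_8^{10}h(t)\,g(t)\,e(-4\beta t)\,dt .\tag{10}$$

*Step 2: a particular solution.* Treat $g$ for the moment as an input $e(ft)$ with $f=4j$. Put $\lambda_1=f-1$, $\lambda_2=f-2$ and $\lambda_3=f-3-4\kappa$. The equations for $u_1,u_2,u_3$ are solved by
$$u_1=\frac{g}{\lambda_1},\qquad u_2=\frac{g}{\lambda_1\lambda_2},\qquad u_3=\frac{(\lambda_1\lambda_2-\lambda_2+8)\,g}{\lambda_1\lambda_2\lambda_3}.$$
Now $\lambda_1\lambda_2-\lambda_2+8+4\lambda_3=f^2-16\kappa$, so $u_3+4u_2=\mu_j(\kappa)\,g$.

By superposition, the equations for $u_1,u_2,u_3$ in (8) have a solution for which $g$ equals
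$$g^*(t)=\sum_{j\ge\alpha}G(\alpha,j,\kappa)\,e(4jt).$$
Indeed, $G(\alpha,\alpha,\kappa)=1$ and $G(\alpha,j+1,\kappa)=\mu_j(\kappa)G(\alpha,j,\kappa)$ for $j\ge\alpha$. These two facts are exactly the feedback relation defining $g$. Since $\mu_j(\kappa)=O(1/j)$, all the series converge absolutely, together with their derivatives.

*Step 3: transients.* On $[8,12]$, the actual column vector $(u_1,u_2,u_3)^{\mathsf T}$ differs from this particular solution by a solution of
$$\mathsf Dv=(C_0+e(4t)C_1)\,v .$$
Here $C_0,C_1$ are constant matrices, and $C_0$ is triangular with diagonal $1,\,2,\,3+4\kappa$. These eigenvalues are distinct modulo $4$.

For an eigenvalue $\omega$ with eigenvector $v_0$, we may therefore define
$$v_n=(\omega+4n-C_0)^{-1}C_1v_{n-1}\qquad(n\ge1).$$
The inverses have norm $O(1/n)$, so $\sum_{n\ge0}v_n\,e((\omega+4n)t)$ converges and is a solution. The three solutions obtained in this way have frequencies in different classes modulo $4$. They are thus linearly independent and span the solution space.

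It follows that, on $[8,12]$, the difference $g-g^*$ is an absolutely convergent Fourier series whose frequencies are integers not divisible by $4$.

For an integer $n$, the integral $\int h(t)e(nt)\,dt$ is $1$ if $n=0$ and $0$ otherwise. So (10) extracts the coefficient of $e(4\beta t)$ in $g$. That coefficient comes from $g^*$ alone, and therefore
$$u_4(12)=G(\alpha,\beta,\kappa).$$

*Step 4: the chain.* Choose a rational $\Lambda\ge2\max_{s,s',t}|\mathsf A_{ss'}(t)|$. The walker starts in $(0,1)$. For every $s'$ and every $\xi\in\mathbb U$, it moves from $(s,\zeta)$ to $(s',\zeta\xi)$ at rate
$$\frac\Lambda4+\frac12\operatorname{Re}\big(\mathsf A_{ss'}(t)\bar\xi\big).$$
The move with $s'=s$ and $\xi=1$ has no effect, but we count it. By (7), the total rate is then $5\Lambda$. Let
$$\phi_\ell(t)=\mathbb E\Big[\zeta(t)\,\mathbf 1\{s(t)=\ell\}\;e\Big(\int_0^t\Delta_{s(t')s(t')}\,dt'\Big)\Big].$$
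The forward equation and (7) give $\phi'=\phi\,(\mathsf A+2\pi i\Delta-5\Lambda)$, and $\phi(0)=u(0)$. Hence $\phi(12)=\exp(-60\Lambda)\,u(12)$. This proves the lemma, with $c_0=\exp(-60\Lambda)$. ∎

**Proof of Lemma 5.3.** Choose a rational $M\ge2\max_{a,t}|V_a'(t)|$. The tester of kind $a$ moves from its waiting state to $(\varepsilon,\xi)$ at rate
$$\frac{H(t)}2\Big(\frac14+\frac{\varepsilon\operatorname{Re}(V_a'(t)\bar\xi)}{2M}\Big).$$
Since $H$ vanishes before time $8$, Lemma 5.1 shows that this is a rational observer.

By (7) the total rate is $H$. For each direction $\varepsilon$, the jump time therefore has density $\chi/8$. Given $\tau$ and $\varepsilon$, the mean of $\xi$ is $\varepsilon V_a'(\tau)/M$. Hence
$$\mathbb P(\mathrm{Pass}(L))=\frac18\Big(\int_8^L\chi+\int_L^{11}\chi\Big)=\frac14,$$
$$\mathbb E\big[\xi\,\mathbf 1_{\mathrm{Pass}(L)}\big]=\frac1{8M}\Big(\int_8^L\chi V_a'-\int_L^{11}\chi V_a'\Big).$$

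Integrate by parts. We have $\chi(L)=1$, while $\chi'$ equals $1$ on $(8,9)$, $0$ on $(9,10)$ and $-1$ on $(10,11)$. The integral of $V_a$ over any interval of length $1$ is zero. The last two integrals thus equal $V_a(L)$ and $-V_a(L)$ respectively, which gives the claim. ∎

### A.3 Model checking with reward bounds

**Proof of Lemma 6.1.** Write $D=0$ as an equality between two polynomials with non-negative coefficients and positive constant terms. Evaluate both sides from the unknowns and the constant $1$ by additions and multiplications, introducing an unknown for every intermediate value. All these values are positive. Express each product $z=xy$ by $(x+y)^2=x^2+y^2+z+z$, again with intermediate unknowns.

We obtain an equivalent system over the positive integers, with constraints of the forms
$$x=1,\qquad x=y,\qquad x+y=z,\qquad y=x^2 .$$
Replace each occurrence of an unknown by its own copy, and link the copies in a chain of equalities. Each unknown now occurs in one original constraint and in at most two linking equalities.

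Translate the constraints as follows. Unknowns for which no kind is specified have kind *any*.

| Constraint | Kinds | Triples |
|---|---|---|
| $x=1$ | $x$ has kind *one* | none |
| $x=y$ | | $(x,y,0)$ and $(y,x,0)$ |
| $x+y=z$ | | $(x+y,z,0)$ and $(z,x+y,0)$ |
| $y=x^2$ | $y$ has kind *sq*; a new unknown $u$ has kind *one* | $(0,x,y)$ and $(x+u,2y,y)$ |

Let $\Gamma$ contain each of these triples twice. Item 1 follows, as each unknown occurs in at most three constraints. Every term of (4) is non-negative, because $G$ is real and every factor is repeated.

It remains to identify the non-zero terms. If $\alpha\ge1$, then by (3) we have $G(\alpha,\beta,0)\ne0$ exactly when $\alpha\le\beta$. So the second and third rows impose the intended equalities.

In the last row, $u=1$ and $y=m^2$ for some $m\ge1$. The first triple gives a non-zero factor exactly when $m\ge x$. The second does so exactly when $x+1\le2y$ and $m\notin[x+1,2y-1]$. Since $m\le2y-1$, these conditions together force $m=x$. Conversely, they all hold when $m=x$.

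A term of (4) is therefore positive exactly when $\mathbf n$ solves the system. ∎

**Proof of Theorem 6.2.** Apply Lemma 6.1. Tag one walker for each entry of $\Gamma$, a tester of kind $a_j$ for each $j\le r$, and one die, all in their initial states. In $z_k$ these agents are independent.

*The walkers' rewards.* To a walker with triple $(\alpha,\beta,\kappa)$ and occupation times $T_0,T_3,T_4$, associate
$$4\alpha(\mathbf n)T_0+4\kappa(\mathbf n)T_3+4\beta(\mathbf n)T_4 .$$
Sum over all walkers and write the result as $\sum_jn_jR_j$.

Each $R_j$ is the accumulated value of an integer state reward $d_j$. By item 1 of Lemma 6.1, $0\le d_j\le12\cdot8=96$. Hence $0\le R_j\le1152<\nu$, and
$$L_j=9+R_j/\nu\in[9,10],\qquad W_a(\nu L_j)=W_a(R_j).$$

Let $\mathcal S$ be the event that every walker has $s=4$ at time $12$. Let $\zeta^*$ be the product of the walkers' labels at that time. By Lemma 5.2 and independence, for every $\mathbf n\in\mathbb Z^r$,
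$$\mathbb E\Big[\zeta^*\mathbf 1_{\mathcal S}\;e\Big(\sum_jn_jR_j\Big)\Big]=c_0^{|\Gamma|}\prod_{(\alpha,\beta,\kappa)\in\Gamma}G\big(\alpha(\mathbf n),\beta(\mathbf n),\kappa(\mathbf n)\big).$$
Multiply by $\prod_jw_{a_j,n_j}$ and sum over $\mathbf n$. By (2) the sum is absolutely convergent, and we obtain
$$\mathbb E\Big[\zeta^*\mathbf 1_{\mathcal S}\prod_jW_{a_j}(R_j)\Big]=c_0^{|\Gamma|}\,I .\tag{11}$$

*The reward bounds.* For $j\le r$ and $\varepsilon=\pm1$, define
$$\rho_{j,\varepsilon}=4\nu+\varepsilon\big(\nu\,\mathbf 1\{\text{tester $j$ is waiting}\}-d_j\big)-2\nu\,\mathbf 1\{\text{tester $j$ has direction }-\varepsilon\},$$
$$b_{j,\varepsilon}=48\nu+9\varepsilon\nu .$$
These take values in $\mathbb N$. If tester $j$ jumps at time $\tau_j$ with direction $\varepsilon_j$, then
$$\int_0^{12}\rho_{j,\varepsilon}\,dt-b_{j,\varepsilon}=\varepsilon\nu(\tau_j-L_j)-2\nu(12-\tau_j)\,\mathbf 1\{\varepsilon_j=-\varepsilon\}.$$
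We have $|\tau_j-L_j|\le2$ and $12-\tau_j\ge1$. So the bound with $\varepsilon=-\varepsilon_j$ always holds. The other bound holds exactly when $\varepsilon_j(\tau_j-L_j)\le0$.

Let $\mathcal P$ be the event that all testers jump and all $2r$ bounds hold. We have shown that $\mathcal P$ is the intersection of the events $\mathrm{Pass}(L_j)$ of the $r$ testers.

*The goal.* Let $\Xi=\zeta^*\xi_1\cdots\xi_r$. A state is a goal if all testers and the die have jumped, and one of the following holds:

- every walker has $s=4$, and $\Xi\in\{1,i\}$;
- some walker has $s\ne4$, and the die shows heads.

*The probability.* For $\Xi\in\mathbb U$ we have $\mathbf 1\{\Xi\in\{1,i\}\}=\frac12(1+\operatorname{Re}\Xi+\operatorname{Im}\Xi)$. The die jumps with probability $1/2$ and is fair. Averaging over the die, the probability of the query is
$$\frac14\,\mathbb E\Big[\mathbf 1_{\mathcal P}\big(1+\mathbf 1_{\mathcal S}(\operatorname{Re}\Xi+\operatorname{Im}\Xi)\big)\Big].$$

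Condition on the walkers' paths. The $L_j$ are then fixed and the testers are independent. Lemma 5.3 and (11) give
$$\mathbb P(\mathcal P)=4^{-r},\qquad \mathbb E\big[\mathbf 1_{\mathcal P}\mathbf 1_{\mathcal S}\,\Xi\big]=(4M)^{-r}c_0^{|\Gamma|}\,I .$$
Since $I$ is real, the probability of the query is $4^{-r-1}\big(1+c_0^{|\Gamma|}M^{-r}I\big)$.

By Lemma 6.1 this exceeds $4^{-r-1}$ if $D$ has a zero in positive integers, and equals $4^{-r-1}$ otherwise. The query is computable from $D$, and $\mathcal M$ does not depend on $D$. Undecidability follows from [16]. ∎

**Proof of Corollary 6.3.** For item 1, the product of the $k$ independent observers in the query is itself a rational observer. Apply Lemma 3.3 to it. The environment and the number of classes do not depend on $D$, so the constants in that lemma can be fixed in advance and the construction is effective.

For item 2, a formula of the form (1) with $0<p<1$ is robust exactly when its probability differs from $p$. For the queries of Theorem 6.2, this happens exactly when $D$ has a zero in positive integers. ∎
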